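\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\gt}{\mathfrak}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{length}

\begin{document}
\begin{center}
{\Large\bf Generic stabilisers of centralisers\\ in the orthogonal and orthosymplectic algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}
Let $\gt q$ be the Lie algebra of a connected algebraic group $Q$ over an algebraically closed field $\K$ of characteristic zero. The stabiliser $\gt q_\alpha$ of a point $\alpha\in\gt q^*$ is a {\it generic stabiliser} if it is $Q$-conjugate to the stabilisers of all points of a dense open subset of $\gt q^*$. Stabilisers of points in general position always have the same dimension, the index of $\gt q$. When $Q$ is not reductive, their conjugacy classes may nevertheless vary continuously.

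Suppose that $\gt q=\gt z(e)$ is the centraliser of a nilpotent element $e$ in a reductive Lie algebra $\gt g$. \'Elashvili conjectured that the index of $\gt z(e)$ is $\rk\gt g$. This was established by Yakimova \cite{Y} in the classical types; for the remaining ones, see \cite{dG} and \cite{CM}. Yakimova also proved that $\gt z(e)$ has a generic stabiliser if $\gt g$ is $\gt{gl}_N$ or $\gt{sp}_N$, and that it has none for the Jordan types $(5,3)$ in $\gt{so}_8$ and $(5,3,1)$ in $\gt{so}_9$. For parabolic and seaweed subalgebras, the existence question was studied in \cite{TY}, \cite{P} and \cite{A}. For centralisers in $\gt{so}_N$, no general answer appears to be known.

In this article we settle the question. Let $\lambda_1\ge\lambda_2\ge\ldots$ be the sizes of the Jordan blocks of $e\in\gt{so}_N$. We prove that $\gt z(e)$ has a generic stabiliser if and only if
$$
\lambda_{2j-1}=\lambda_{2j}\quad\mbox{for every $j$ such that }\lambda_{2j}>1 \eqno(*)
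$$
(Theorem~\ref{main}). Together with \cite{Y}, this covers all classical Lie algebras. The first failure occurs in $\gt{so}_7$, and for large $N$ almost all nilpotent orbits fail. For even $N$ we also count the parameters on which the conjugacy class of the stabiliser depends (Theorem~\ref{moduli}).

The same method computes the index of the centraliser of any even nilpotent element in an orthosymplectic Lie superalgebra (Theorem~\ref{super}). The analogue of \'Elashvili's conjecture turns out to be false there, and we determine exactly for which elements it holds.

We replace a linear function $\tr(A\,\cdot\,)$ on $\gt z(e)$ by the matrix $e+tA$ over $\K[[t]]$. Such lifts were introduced by Kazhdan and Lusztig \cite{KL}. Their characteristic polynomials were described by Spaltenstein \cite{S} in the classical types, and the corresponding lattices were studied by Yun \cite{Yun}. Lemma~\ref{char} is essentially contained in \cite{S}, and the polynomials $p_k$ occurring in it are invariants of the kind constructed in \cite{PPY}. Lemma~\ref{split} is an induction step of \cite[Sect.\,4]{Y}. We include proofs of both. The main new point is that the stabiliser determines, up to a small ambiguity, a decomposition of $e$ into summands with zero pairwise products. Two points with different leading eigenvalue coefficients therefore cannot, as a rule, have conjugate stabilisers.

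Our argument uses the defining representation and does not cover the exceptional algebras. The other problem raised in \cite{Y}, that of finding the minimal nilpotent matrices whose centraliser has a reducible commuting variety, is not solved here.

\section{Preliminaries}
For $\alpha\in\gt q^*$, put $\mu(\alpha)=\dim([\gt q,\gt q_\alpha]\cap\gt q_\alpha)$. Let $\mu(\gt q)$ be the value that this function takes on a dense open subset. By \cite[Corollaire 1.8]{TY}, which is a case of a criterion of \'Elashvili \cite{E}, $\gt q_\alpha$ is a generic stabiliser if and only if $\mu(\alpha)=0$. Hence a generic stabiliser exists if and only if $\mu(\gt q)=0$.

The points fixed by $\gt q_\alpha$ form the subspace $\Ann[\gt q,\gt q_\alpha]$, and $\gt q\cdot\alpha=\Ann\gt q_\alpha$. Therefore
\begin{equation}\label{codim}
\mu(\alpha)=\operatorname{codim}\,(\gt q\cdot\alpha+\Ann[\gt q,\gt q_\alpha]).
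\end{equation}
In this sense $\mu(\gt q)$ is the number of moduli of stabilisers. It is additive on direct sums and vanishes for commutative algebras.

\begin{lm}\label{red}
Let $\gt q=\gt q_0\oplus\gt m$, where $\gt q_0$ is an algebraic subalgebra and $[\gt q_0,\gt m]\subset\gt m$. Identify $\gt q_0^*$ with $\Ann\gt m$. Assume that the form $\alpha([\ ,\ ])$ is non-degenerate on $\gt m$ for some $\alpha\in\gt q_0^*$. Then $Q\cdot\gt q_0^*$ is dense in $\gt q^*$ and $\mu(\gt q)=\mu(\gt q_0)$.
\end{lm}

\begin{proof}
The assumption holds for all $\alpha$ in a dense open subset of $\gt q_0^*$. For these points $\gt m\cdot\alpha=\Ann\gt q_0$, so the action map $Q\times\gt q_0^*\to\gt q^*$ is dominant. Moreover, $\gt q_\alpha=(\gt q_0)_\alpha$ and $[\gt m,\gt q_\alpha]\subset\gt m$. Thus $[\gt q,\gt q_\alpha]\cap\gt q_\alpha=[\gt q_0,\gt q_\alpha]\cap\gt q_\alpha$.
\end{proof}

Put $\cO=\K[[t]]$ and $F=\K((t))$. Let $\val$ be the valuation of the algebraic closure of $F$ with $\val t=1$.

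\begin{lm}\label{smith}
Let $E$ and $A$ be operators on a finite-dimensional space, and let $\bar A\colon\Ker E\to\Coker E$ be the map induced by $A$. In the Smith normal form of $E+tA$ over $\cO$, exactly $\dim\Ker E$ diagonal entries are divisible by $t$, and exactly $\dim\Ker\bar A$ are divisible by $t^2$. In particular, if
$$
\val\det(E+tA)=\dim\Ker E+\delta\quad\mbox{with }\delta\in\{0,1\},
$$
then $\dim\Ker\bar A=\delta$.
\end{lm}

\begin{proof}
Choose bases in the source and in the target such that $E=\mathrm{diag}(I,0)$. Row and column operations over $\cO$ bring $E+tA$ to the form $\mathrm{diag}(I,\,t\bar A+O(t^2))$.
\end{proof}

Suppose that $E$ is skew-adjoint for a non-degenerate symmetric or skew-symmetric form. Then $\Coker E$ is dual to $\Ker E$, and $\Ker\bar A$ is the radical of the form $(Au,u')$ on $\Ker E$.

Until Section~5, $\gt g=\gt{so}(V)$ and $N=\dim V$. Every point of $\gt z(e)^*$ can be written as $\alpha_A=\tr(A\,\cdot\,)$ with $A\in\gt g$. Since $\alpha_A([\xi,\eta])=\tr([A,\xi]\eta)$, the stabiliser of $\alpha_A$ is the kernel of the map $\gt z(e)\to\gt g/[e,\gt g]$ induced by $\ad A$.

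\section{Reduction to segments}
Every even part of the partition $\lambda$ of $e$ has even multiplicity. Cut $\lambda$ after each even position $2j$ for which $\lambda_1+\ldots+\lambda_{2j}$ is even. We call the resulting pieces {\it segments}. A segment starting with an even part consists of two equal parts. A segment starting with an odd part continues with pairs of equal even parts until it reaches the next odd part or the end of $\lambda$. So there are three types:

\smallskip
{\bf (I)} $(m,m)$;

{\bf (II)} $(2m_1+1,\,2m_2,\ldots,2m_{\ell-1},\,2m_\ell-1)$ with $\ell$ even;

{\bf (III)} $(2m_1+1,\,2m_2,\ldots,2m_\ell)$ with $\ell$ odd.
\smallskip

\noindent
Here $m_1\ge\ldots\ge m_\ell$, and the even parts come in equal pairs. The space $V$ is an orthogonal sum of $e$-stable subspaces $V_S$, one for each segment $S$. Let $\gt z(e_S)\subset\gt{so}(V_S)$ be the centraliser of the restriction of $e$.

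\begin{lm}\label{split}
We have $\mu(\gt z(e))=\sum_S\mu(\gt z(e_S))$.
\end{lm}

\begin{proof}
Assume that there are at least two segments. Write $V=V'\oplus V''$ and $e=e'+e''$, where $V'$ belongs to the first segment and contains $2j$ Jordan blocks. Then $\gt z(e)=\gt z(e')\oplus\gt z(e'')\oplus\gt m$, where $\gt m$ is the kernel of $e$ on $V'\otimes V''$. We have
$$
\dim\gt m=\sum_{i\le 2j<k}\min(\lambda_i,\lambda_k)=2j\dim V''.
$$
Choose $A\in\gt{so}(V')$ such that the skew-symmetric form $(Av,w)$ is non-degenerate on the $2j$-dimensional space $\Ker e'$. By Lemma~\ref{smith}, $\val\det(e'+tA)=2j$. As $e''$ is nilpotent, the determinant of $e+tA$ on $V'\otimes V''$ has valuation $2j\dim V''$. By Lemma~\ref{smith} again, the form defined by $\alpha_A$ is non-degenerate on $\gt m$. Now apply Lemma~\ref{red} and induction.
\end{proof}

\begin{lm}\label{one}
If $\lambda=(m,m)$, then $\mu(\gt z(e))=0$.
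\end{lm}

\begin{proof}
We may assume that $m>1$, $V=U\oplus U^*$, and $e$ is a regular nilpotent element of $\gt{gl}(U)$. Let $\gt q_0$ be its centraliser in $\gt{gl}(U)$, which is commutative. Let $\gt m$ be the kernel of $e$ on $\bigwedge^2U\oplus\bigwedge^2U^*$. Then $\dim\gt m=2[m/2]$.

Choose $A\in\gt{gl}(U)$ such that $e+tA$ is the companion matrix of $x^m-t(1+x)$. Its eigenvalues are $s+s^2/m+\ldots$, where $s$ runs over the $m$-th roots of $t$. The sum of two different eigenvalues has valuation $2/m$ if the values of $s$ are opposite, and $1/m$ otherwise. So the determinant of $e+tA$ has valuation $[m/2]$ on each of the spaces $\bigwedge^2U$ and $\bigwedge^2U^*$. Lemmas~\ref{smith} and \ref{red} complete the proof.
\end{proof}

\section{Generic points}
In this section $\lambda$ is a single segment of type {\bf (II)} or {\bf (III)}, and $N>1$. Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. Set $M_k=m_1+\ldots+m_k$ and $M=M_\ell$. Then $N=2M+\varepsilon$ and $\rk\gt g=M$. For $A\in\gt g$, let $\gamma=e+tA$. This operator acts on the lattice $\Lambda=V\otimes\cO$.

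\begin{lm}\label{char}
There are algebraically independent polynomials $p_1,\ldots,p_\ell$ on $\gt g$, invariant under $\gt z(e)$, such that
$$
\det(x-\gamma)=x^N+\sum_{k=1}^{\ell}p_k(A)\,t^kx^{N-2M_k}+R.
$$
Here $R$ involves only monomials $t^kx^{N-j}$ in which $j$ is even and either $k>\ell$ or $j<2M_k$.
\end{lm}

\begin{proof}
The coefficient of $t^k$ is a linear combination of minors of $x-e$ of order $N-k$. Each of them is divisible by $x^{N-\lambda_1-\ldots-\lambda_k}$. So a monomial $t^kx^{N-j}$ with $k\le\ell$ occurs only if $j\le 2M_k+1$. Since $\gamma$ is skew-adjoint, $j$ is even. This gives the formula, and the invariance of $p_k$ is clear.

To prove independence, we construct a family of elements $A$. Let $r$ be the odd one of the numbers $\ell-1$, $\ell$, and let $n=M_r$. Take a space with basis $v_{-n},\ldots,v_n$ and form $(v_i,v_j)=(-1)^i\delta_{i,-j}$. The shift $v_i\mapsto v_{i+1}$, $v_n\mapsto0$ is skew-adjoint. Divide the basis into consecutive intervals of lengths
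$$
\lambda_r,\ldots,\lambda_5,\lambda_3,\lambda_1,\lambda_2,\lambda_4,\ldots,\lambda_{r-1}.
$$
This division is symmetric. Hence the shift is a sum of two skew-adjoint operators: $e$, which acts within the intervals, and $B_0$, which joins them. In type {\bf (II)}, add an orthogonal Jordan block of size $b=\lambda_\ell$ with a generator $w$ such that $(w,e^jw)=\delta_{j,b-1}$. In this case also put $B_\ell(v)=(v,v_{-n})w-(v,w)v_{-n}$.

For $k\le r$, the intervals of lengths $\lambda_1,\ldots,\lambda_k$ fill a range of indices $[i,j]$ with $i<0<j$ and $j-i=2M_k$. Let $B_k\in\gt g$ send $v_j$ to $v_{i+1}$, send $v_{-i-1}$ to $v_{-j}$, and kill the other basis vectors. Put $A=B_0+\sum_{k=1}^\ell u_kB_k$.

In the directed graph of the matrix $\gamma$, every cycle passes through $v_0$, so no two cycles are disjoint. For each $k\le r$ there are two simple cycles of length $2M_k$ and weight $u_kt^k$. In type {\bf (II)} there is one more, of length $N$ and weight $\pm u_\ell^2t^\ell$. There are no others. Thus $p_k=-2u_k$ for $k\le r$, and $p_\ell=\pm u_\ell^2$ in type {\bf (II)}.
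\end{proof}

Put $p_0=1$. To each maximal run $m_i=\ldots=m_j$, attach the polynomial $\sum_{k=i-1}^jp_ky^{j-k}$, and call its roots $a_i,\ldots,a_j$. The $p_k$ are polynomials in $a_1,\ldots,a_\ell$. Let $\Omega\subset\gt g$ be the set where all $p_k$ are non-zero and each of the attached polynomials has simple roots. By Lemma~\ref{char}, it is open and dense. {\it For the rest of the section, $A\in\Omega$.}

The attached polynomials belong to the edges of the Newton polygon of $\det(x-\gamma)$. Therefore, for each $i$ and each root $c$ of $c^{2m_i}=a_i$, there is exactly one eigenvalue of $\gamma$ with leading term $ct^{1/(2m_i)}$. It lies in $\K[[t^{1/(2m_i)}]]$. So
$$
\det(x-\gamma)=x^\varepsilon P_1(x)\cdots P_\ell(x),
$$
where $P_i$ is an even Eisenstein polynomial of degree $2m_i$ with constant term $-a_it+O(t^2)$.

Let $\pi_i\in F[\gamma]$ be the idempotent belonging to $P_i$. If $\varepsilon=1$, let $\pi_0$ be the one belonging to $x$. These idempotents are self-adjoint. For $i\ge1$, the element $\gamma_i=\gamma\pi_i$ is a uniformiser of the field $F[\gamma]\pi_i$, whose ring of integers is $\cO[\gamma]\pi_i$.

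\begin{prop}\label{stab}
Each $\gamma_i$ preserves $\Lambda$. Let $e_i\in\gt g$ be its reduction modulo $t$. Then the elements $e_i^j$, with $1\le i\le\ell$ and $j=1,3,\ldots,2m_i-1$, form a basis of $\gt z(e)_{\alpha_A}$.
\end{prop}

\begin{proof}
Let $\gt t$ be the centraliser of $\gamma$ in $\gt g_\cO=\gt g\otimes\cO$. Let $\gt n$ be the $\cO$-span of the elements $\gamma_i^j$, with $i,j$ as in the statement. The elements of $\gt t$ are integral skew-adjoint elements of $F[\gamma]$. Hence $\gt t\subset\gt n$, and both lattices have rank $M$.

The valuation of $\tr\gamma_i^k$ is at least $1$ for $k>0$, exactly $1$ for $k=2m_i$, and at least $2$ for $k>2m_i$. So the Gram determinant of the trace form on $\gt n$ has valuation $M$. On $\gt t$ its valuation is
$$
d=M+2\len(\gt n/\gt t).
$$
Let $\gt r$ be the orthogonal complement of $\gt t$ in $\gt g_\cO$. As $\gt g_\cO$ is unimodular and $\gt t$ is saturated, $\gt g_\cO/(\gt t\oplus\gt r)$ has length $d$. The map $\ad\gamma$ identifies this quotient with $[\gamma,\gt g_\cO]/[\gamma,\gt r]$. The length $\nu$ of $\gt r/[\gamma,\gt g_\cO]$ is the sum of the valuations of the non-zero entries in the Smith form of $\ad\gamma$. Thus
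\begin{equation}\label{count}
\val\det(\ad\gamma|_{\gt r})=d+\nu,\qquad d\ge M,\qquad \nu\ge\dim\gt z(e)-M.
\end{equation}

We now compute the left-hand side. If $x_1,\ldots,x_N$ are the eigenvalues of $\gamma$, then those of $\ad\gamma|_{\gt r}$ are the non-zero sums $x_p+x_q$ with $p<q$. Different eigenvalues have different leading terms, so such a sum has valuation $\min(\val x_p,\val x_q)$. Adding these minima over all ordered pairs of non-zero eigenvalues gives
$$
\Sigma=\sum_{i,j}\min(2m_i,2m_j)=\sum_i(2i-1)\,2m_i.
$$
The pairs with $x_q=x_p$ contribute $\ell$ to $\Sigma$, and so do those with $x_q=-x_p$. Taking the zero eigenvalue into account, we get $d+\nu=\Sigma/2-\ell+\varepsilon\ell$. Since $\lambda$ has $2-\varepsilon$ odd parts,
$$
\dim\gt z(e)=\frac12\Bigl(\sum_i(2i-1)\lambda_i-(2-\varepsilon)\Bigr)=\Sigma/2-\ell+\varepsilon\ell.
$$
So both inequalities in \eqref{count} are equalities. The first gives $\gt t=\gt n$. By Lemma~\ref{smith}, the second gives $\dim\gt z(e)_{\alpha_A}=M$.

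If $h+th_1+\ldots\in\gt t$, then $[e,h]=0$ and $[A,h]=-[e,h_1]$. Hence the $M$-dimensional space $\gt t/t\gt t$ lies in the stabiliser and coincides with it.
\end{proof}

The equation $P_i(\gamma)\pi_i=0$ shows that $t\pi_i$ preserves $\Lambda$. It also shows that the reduction of $t\pi_i$ modulo $t$ is $q_i/a_i$, where $q_i=e_i^{2m_i}$. We have
\begin{equation}\label{rel}
e=e_1+\ldots+e_\ell,\qquad e_ie_j=0\quad(i\ne j),\qquad e_i^{2m_i+1}=0,
\end{equation}
and, for any constants $c_i$,
\begin{equation}\label{order}
\sum c_iq_i/a_i=0\quad\Longleftrightarrow\quad\sum c_i\pi_i\ \mbox{ preserves }\Lambda.
\end{equation}

\begin{lm}\label{top}
In type {\bf (II)}, $\sum q_i/a_i=0$, and up to a scalar this is the only linear relation among $q_1,\ldots,q_\ell$. In type {\bf (III)}, the $q_i$ are linearly independent and $\sum q_i/a_i$ has rank at most one.
\end{lm}

\begin{proof}
The sum of all the idempotents is $1$. So $\sum q_i/a_i$ is zero in type {\bf (II)}, and is the reduction of the rank one operator $-t\pi_0$ in type {\bf (III)}. By \eqref{order}, it remains to show that a $\K$-linear combination of the idempotents preserving $\Lambda$ is a scalar.

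Such combinations form an algebra. It is spanned by the sums $\pi_I=\sum_{i\in I}\pi_i$, where $I$ runs over the classes of some partition of the index set. The index set includes $0$ if $\varepsilon=1$. Reducing the lattices $\pi_I\Lambda$ modulo $t$, we obtain an orthogonal $e$-stable decomposition $V=\bigoplus V_I$.

We claim that each $V_I$ contains a Jordan block of odd size. This is clear for $I=\{0\}$. Otherwise, let $m$ be the largest $m_i$ with $i\in I$, $i\ne0$, and let $J$ be the set of these $i$ with $m_i=m$. On $V_I$ we have $e^{2m+1}=0$ and $e^{2m}=\sum_{i\in J}q_i$. If the last sum is non-zero, there is a block of size $2m+1$. If it is zero, then $\sum_{i\in J}a_i\pi_i$ is a multiple of $\pi_I$ by \eqref{order}. These $a_i$ are distinct and non-zero, so $I=\{i\}$. Then $\pi_i\Lambda$ is free of rank one over $\cO[\gamma]\pi_i$, and $V_I$ is a single Jordan block of even size. This is impossible in an orthogonal space. The claim follows.

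If $0\notin I$, then $\dim V_I$ is even, so $V_I$ contains at least two odd blocks. But $e$ has only $2-\varepsilon$ odd blocks. Hence there is just one class.
\end{proof}

\section{Generic stabilisers}
The segments $(2m+1)$ and $(2m+1,1)$ belong to regular nilpotent elements, whose centralisers are commutative. All other segments of types {\bf (II)} and {\bf (III)} have $\lambda_2>1$.

\begin{prop}\label{bad}
Let $\lambda$ be a segment of type {\bf (II)} or {\bf (III)} with $\lambda_2>1$. Then $\mu(\gt z(e))>0$. In type {\bf (II)}, $\mu(\gt z(e))=\ell-1$.
\end{prop}

\begin{proof}
Fix $A_0\in\Omega$ in general position and let $\gt h$ be the stabiliser of $\alpha_{A_0}$. Consider the linear space
$$
C=\{A\in\gt g\mid\alpha_A([\gt z(e),\gt h])=0\}.
$$
It contains $A_0$ and $[e,\gt g]$. By \eqref{codim}, the subspace $[\gt z(e),A_0]+C$ has codimension $\mu(\gt z(e))$ in $\gt g$. The differentials of $p_1,\ldots,p_\ell$ at $A_0$ are linearly independent and vanish on $[\gt z(e),A_0]$. Therefore
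\begin{equation}\label{lower}
\mu(\gt z(e))\ge\ell-\tau,\quad\mbox{where }\ \tau=\mathrm{tr.deg}\,\K(p_1|_C,\ldots,p_\ell|_C).
\end{equation}

Let $\LL$ be an algebraic closure of $\K(C)$, and let $A\in C\otimes\LL$ be the generic point of $C$. Since $C$ meets $\Omega$, Section~3 applies to $A$ over the ground field $\LL$. It provides $a_i\in\LL$ and operators $e_i$, $q_i$ on $V\otimes\LL$, and $\tau=\mathrm{tr.deg}\,\K(a_1,\ldots,a_\ell)$. The stabiliser of $\alpha_A$ has dimension $M$ and contains $\gt h\otimes\LL$. So it equals $\gt h\otimes\LL$.

\smallskip\noindent
{\it Step 1. The operators $q_i$ are defined over $\K$.}
It suffices to show that they are killed by every $\K$-derivation $\partial$ of $\LL$. Such a derivation preserves $\gt h\otimes\LL$. By Proposition~\ref{stab},
$$
\partial e_j=\sum_kf_{jk}(e_k),
$$
where $f_{jk}$ is an odd polynomial of degree less than $2m_k$. Differentiating $e_je_k=0$ for $j\ne k$, we get
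$$
f_{jk}(e_k)e_k+f_{kj}(e_j)e_j=0.
$$
Multiplication by $e_k$ gives $f_{jk}(e_k)e_k^2=0$. The odd powers of $e_k$ below $2m_k$ are linearly independent, so $f_{jk}=c_{jk}x^{2m_k-1}$ with $c_{jk}\in\LL$. The equation now reads
\begin{equation}\label{two}
c_{jk}q_k+c_{kj}q_j=0.
\end{equation}
Differentiating $e=\sum e_j$, we also find $f_{jj}=-\sum_{k\ne j}f_{kj}$.

If $\ell\ge3$, then \eqref{two} and Lemma~\ref{top} give $c_{jk}=0$ for all $j\ne k$. Hence $\partial e_j=0$ for all $j$. If $\ell=2$, then $m_1\ge m_2\ge2$, and $\partial e_j$ is a linear combination of $e_1^{2m_1-1}$ and $e_2^{2m_2-1}$. It commutes with $e_j$, so $\partial q_j=2m_je_j^{2m_j-1}\partial e_j$ is a multiple of $e_j^{4m_j-2}$. This power vanishes by \eqref{rel}, because $4m_j-2\ge2m_j+1$.

\smallskip\noindent
{\it Step 2. The lower bound.}
In type {\bf (II)}, the unique relation among the $q_i$ is proportional to a relation over $\K$. By Lemma~\ref{top}, all ratios $a_i/a_j$ lie in $\K$. Thus $\tau\le1$ and $\mu(\gt z(e))\ge\ell-1$.

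In type {\bf (III)}, we have $\ell\ge3$. Assume that $\tau=\ell$. The operator $\sum q_i/a_i$ has rank at most one, the $q_i$ are defined over $\K$, and the coefficients $1/a_i$ are algebraically independent. So every linear combination of the $q_i$ has rank at most one. But $q_1$ and $q_2$ are self-adjoint and linearly independent, and the sum of two such operators of rank one has rank two. Hence $\tau<\ell$, and \eqref{lower} gives $\mu(\gt z(e))>0$.

\smallskip\noindent
{\it Step 3. The upper bound.}
We return to the field $\K$ and take $A=A_0$. Let $u$ be a linear combination of $1$ and the elements $e_i^{2j}$ with $1\le j<m_i$. Define $\beta_u\in\gt z(e)^*$ by $\beta_u(\xi)=\tr(Au\xi)$. For $h\in\gt h$ and $\xi\in\gt z(e)$,
$$
\beta_u([h,\xi])=\tr(A[h,u\xi])=\tr([A,h]u\xi)=0,
$$
since $[A,h]\in[e,\gt g]$ and $u\xi$ commutes with $e$.

For $j\ne i$, the derivative of $\gamma_j=\pi_j\gamma\pi_j$ with respect to $t$ is orthogonal to $\gamma_i^{2m_i-1}$ under the trace form. Hence $\frac{d}{dt}\tr\gamma_i^{2m_i}=2m_i\tr(A\gamma_i^{2m_i-1})$. At $t=0$ this gives $\tr(Ae_i^{2m_i-1})=a_i\ne0$. Evaluating $\beta_u$ successively on $e_i^{2m_i-1},e_i^{2m_i-3},\ldots,e_i$, we see that $\beta_u|_{\gt h}=0$ only if all coefficients of $u$ vanish. We have found $1+\sum(m_i-1)=M-\ell+1$ independent linear functions on $\gt h$ that vanish on $[\gt z(e),\gt h]\cap\gt h$. So $\mu(\gt z(e))\le\ell-1$.
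\end{proof}

\begin{thm}\label{main}
Let $e\in\gt{so}_N$ be a nilpotent element with partition $\lambda$. The coadjoint representation of $\gt z(e)$ has a generic stabiliser if and only if $\lambda_{2j-1}=\lambda_{2j}$ for every $j$ such that $\lambda_{2j}>1$.
\end{thm}

\begin{proof}
By Lemmas~\ref{split} and \ref{one} and Proposition~\ref{bad}, $\mu(\gt z(e))=0$ if and only if every segment has the form $(m,m)$, $(2m+1,1)$ or $(2m+1)$. In that case $(*)$ holds. Any other segment begins with two parts $\lambda_{2j-1}>\lambda_{2j}>1$.
\end{proof}

Let $o_1\ge o_2\ge\ldots$ be the odd parts of $\lambda$. If $N$ is odd, append a zero to this list. The pairs $(o_{2i-1},o_{2i})$ with unequal entries correspond to the segments of types {\bf (II)} and {\bf (III)}. For even $N$, type {\bf (III)} does not occur, and the same three statements give the following.

\begin{thm}\label{moduli}
Let $N$ be even, and let $n_i$ be the number of parts of $\lambda$ lying strictly between $o_{2i}$ and $o_{2i-1}$. Then
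$$
\mu(\gt z(e))=\sum(n_i+1),
$$
where the sum is over all $i$ such that $o_{2i-1}>o_{2i}$ and $(o_{2i},n_i)\ne(1,0)$. \qed
\end{thm}

\begin{ex}
For $N\le7$, the only partition violating $(*)$ is $(3,2,2)$. For $N=8$ there are two. The stabilisers depend on one parameter for $(5,3)$, which is the example of \cite{Y}, and on three parameters for $(3,2,2,1)$.
\end{ex}

\noindent
{\bf Corollary.} {\it The proportion of nilpotent orbits in $\gt{so}_N$ for which $\gt z(e)$ has a generic stabiliser tends to zero as $N\to\infty$.}

\begin{proof}
A partition satisfying $(*)$ consists of pairs of equal parts, at most one further part, and some ones. By the Hardy--Ramanujan asymptotics, there are at most $\exp\bigl((\pi+o(1))\sqrt{N/3}\bigr)$ of them. On the other hand, take a partition of $[N/12]$, replace each part $k$ by $2k,2k$, and complete the result by odd parts. This produces $\exp\bigl((\pi+o(1))\sqrt{N/2}\bigr)$ orthogonal partitions of $N$. Each partition belongs to one or two orbits.
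\end{proof}

\section{Orthosymplectic superalgebra}
The stabiliser of an even linear function $\alpha$ on a Lie superalgebra is the radical of the form $\alpha([\ ,\ ])$. By the {\it index} we mean its superdimension for $\alpha$ in general position.

Let $W$ be a symplectic space and $\gt g=\gt{osp}(V|W)$. Then $\gt g_{\bar0}=\gt{so}(V)\oplus\gt{sp}(W)$ and $\gt g_{\bar1}=V\otimes W$. Write $\alpha_A=\mathrm{str}(A\,\cdot\,)$ for $A\in\gt g_{\bar0}$. For $u,u'\in\gt g_{\bar1}$ we have $\alpha_A([u,u'])=\omega(Au,u')$, where $\omega$ is an invariant symplectic form. A general $A$ is invertible on $V\otimes W$, so the index of $\gt g$ is $(\rk\gt g_{\bar0}\,|\,0)$.

\begin{thm}\label{super}
Let $e\in\gt g_{\bar0}$ be nilpotent, with partitions $\lambda$ on $V$ and $\kappa$ on $W$. Let $o_1\ge o_2\ge\ldots$ be the list attached to $\lambda$ in Section~4. Then the centraliser of $e$ in $\gt g$ has index $(\rk\gt g_{\bar0}\,|\,\delta)$, where
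$$
\delta=\#\{(i,j)\mid o_{2i}<\kappa_j<o_{2i-1}\}.
$$
\end{thm}

\begin{proof}
The even component of the index is $\rk\gt g_{\bar0}$ by \cite{Y}. By Section~1, the odd component is the generic dimension of $\Ker\bar A$, taken for the actions of $e$ and $A$ on $V\otimes W$.

Write $W=\bigoplus W_j$ as a sum of Jordan blocks as in \cite[Sect.\,3]{Y}. The point constructed there vanishes on the off-diagonal part of the centraliser in $\gt{sp}(W)$, and its stabiliser is the subalgebra preserving all $W_j$. So Lemma~\ref{red} applies to this subalgebra. On the side of $V$, Lemma~\ref{red} was applied in the proofs of Lemmas~\ref{split} and \ref{one}. By its density statement, we may take $A$ in general position among the elements preserving each $W_j$, each $V_S$, and both Jordan blocks of each segment of type {\bf (I)}. Then $\Ker\bar A$ is the direct sum of the kernels on the spaces $V_S\otimes W_j$.

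On each of the Jordan blocks just mentioned, the characteristic polynomial of $e+tA$ is Eisenstein. For the other segments, it was factored in Section~3. Thus on $V_S$ it is a product of Eisenstein polynomials and, in type {\bf (III)}, of $x$. Let $d_1,d_2,\ldots$ be the degrees of all these factors. In type {\bf (I)} they are the parts of $S$. In the other two types, let $(a,b)$ be the pair $(o_{2i-1},o_{2i})$ corresponding to $S$. The degrees are then obtained from the parts of $S$ by replacing $a,b$ with $a-1,b+1$, zeros being ignored.

The determinant of $e+tA$ on $V_S\otimes W_j$ is the product of the sums $x+y$, where $x$ and $y$ are eigenvalues on $V_S$ and $W_j$. As $A$ can be rescaled on $V$ and $W$ independently, the leading terms of $x$ and $y$ do not cancel for a general $A$. So this determinant has valuation $\sum_k\min(d_k,\kappa_j)$. The kernel of $e$ on $V_S\otimes W_j$ has dimension $\sum\min(\lambda_k,\kappa_j)$, where $\lambda_k$ runs over the parts of $S$. The difference of these two numbers is zero in type {\bf (I)}. Otherwise it equals
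$$
\min(a-1,\kappa_j)-\min(a,\kappa_j)+\min(b+1,\kappa_j)-\min(b,\kappa_j),
$$
which is $1$ if $b<\kappa_j<a$ and $0$ if not. By Lemma~\ref{smith}, this is the dimension of $\Ker\bar A$ on $V_S\otimes W_j$. Summing over $S$ and $j$, we obtain $\delta$.
\end{proof}

\begin{ex}
The centraliser has the same index as $\gt g$ if and only if no part of $\kappa$ lies strictly between $o_{2i}$ and $o_{2i-1}$ for any $i$. This already fails in $\gt{osp}(3|2)$, for $\lambda=(3)$ and $\kappa=(2)$. The index of the centraliser is $(2|1)$, whereas that of $\gt g$ is $(2|0)$.
\end{ex}

\end{document}
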